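\documentclass[12pt]{article}

\usepackage{times}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[breaklinks]{hyperref}

\newcommand{\rk}{\mathrm{rk}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\res}[1]{\langle #1 \rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\begin{document}
\title{Tight bounds for rank and fooling set size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A square matrix $A$ is a Hadamard factorization of the identity if its entrywise product with its transpose is an
identity matrix. Such a matrix of rank $r$ has size at most $r^2$. In characteristic zero, Hamed and Lee
\cite{HL13} constructed examples of size $\binom{r+1}{2}$, which left a gap of a factor of two. For boolean matrices,
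the setting of the original question of Dietzfelbinger, Hromkovi\v{c} and Schnitger \cite{DHS96}, a construction of
Shigeta and Amano \cite{SA15} gives size $n$ and rank $O(\sqrt{n}\log n)$.

We close both gaps. Over every field of characteristic zero, the largest size in rank $r$ is exactly
$\binom{r+1}{2}$. For every $n$ we construct a \emph{boolean} Hadamard factorization of the identity of size $n$ and
rank $O(\sqrt{n})$, which is optimal up to a constant factor over every field. We also give nonnegative circulant
examples of rank $O(\sqrt n)$ for infinitely many $n$.
\end{abstract}

\section{Introduction}
Positions $(i_1,j_1),\ldots,(i_n,j_n)$ of a matrix $M$ form a fooling set if the entries there are nonzero and, for
all $k\ne \ell$, at least one of $M(i_k,j_\ell)$ and $M(i_\ell,j_k)$ vanishes. Large fooling sets give lower bounds on
nondeterministic communication complexity \cite{KN97} and on the size of extended formulations \cite{Yan91}. We study
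how large a fooling set can be in a matrix of given rank.

After rescaling rows, the matrix $A(k,\ell)=M(i_k,j_\ell)$ of a fooling set satisfies $A\circ A^T=I_n$, where $\circ$
is the entrywise product. Following \cite{HL13}, we call such an $A$ a Hadamard factorization of the identity of size
$n$. Rank is submultiplicative under $\circ$, so $n\le \rk(A)^2$ over any field. This bound is due to Dietzfelbinger,
Hromkovi\v{c} and Schnitger \cite{DHS96}, who asked whether boolean matrices can achieve a quadratic gap.

For matrices with unrestricted entries, Klauck and de Wolf \cite{KW13} obtained rank $n^{0.613\ldots}$. Friesen and
Theis \cite{FT13} reached size $r^2-r+1$ in rank $r=p^t+1$ over $\mathbb{F}_p$, so the bound $r^2$ is asymptotically
sharp in positive characteristic. In characteristic zero, Hamed and Lee \cite{HL13} reached size $\binom{r+1}{2}$ in
every rank $r$, with signed binomial coefficients as entries. The joint journal version of these two papers
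\cite{FHLT15} asks for the right constant in front of $r^2$ in characteristic zero. Hamed and Lee also ask what can be
achieved with boolean, with nonnegative, and with circulant matrices.

For boolean matrices and rank over the reals, Amano \cite{Ama14} obtained rank $O(n^{2/3})$, and Shigeta and Amano
\cite{SA15} improved this to $n^{1/2+o(1)}$; see also the recent survey \cite[Section 5.2]{Par26}. More precisely,
their matrices have size $m^{2k-1}$ and rank $O(km^k)$, and the choice $m=2$ gives rank $O(\sqrt{n}\log n)$.

We prove three results. First, in characteristic zero a matrix of rank $r$ has no fooling set larger than
$\binom{r+1}{2}$ (Theorem~\ref{thm:upper}). Thus the matrices of Hamed and Lee have exactly the largest possible size
for every $r$, and the asymptotic constant is $1/2$. Second, a quadratic gap is achieved with only zeros and ones:
for every $n$ there is a boolean Hadamard factorization of the identity of size $n$ and rank $O(\sqrt n)$
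(Theorem~\ref{thm:boolean}). This settles the question of Dietzfelbinger et al.\ up to a constant factor. Third,
for infinitely many $n$ there are circulant examples of rank at most $\sqrt{4n+1}$, and for infinitely many $n$ there
are nonnegative circulant examples of rank at most $\sqrt{8n+1}$ (Theorem~\ref{thm:circulant}).

The first result comes from the signature of a Hermitian form. The second comes from a recursion that turns any
boolean example into a larger one, in such a way that the ratio $\rk(A)/\sqrt{n}$ is halved up to an additive constant.

\section{Preliminaries}
A matrix is boolean if its entries lie in $\{0,1\}$. Arithmetic and rank are over the reals unless another field is
named. We write $I$ for an identity matrix, $J$ for an all-ones matrix, and $\otimes$ for the Kronecker product. The
bracket $[\,\cdot\,]$ equals $1$ if the statement inside is true and $0$ otherwise. For $a\in\Z_N$, let $\res{a}$ be its
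representative in $\{0,\ldots,N-1\}$. All our rank estimates use the following two standard facts.

\begin{fact}[Sums and products]
\label{fact:sum}
For matrices $A,B$ of compatible sizes, $\rk(A+B)\le \rk(A)+\rk(B)$, and both $\rk(A\circ B)$ and $\rk(A\otimes B)$ are
at most $\rk(A)\rk(B)$.
\end{fact}

\begin{fact}[Repeated rows and columns]
\label{fact:repeat}
If $A(x,x')=B(\pi(x),\pi(x'))$ for some map $\pi$, then $\rk(A)\le\rk(B)$. In particular, $\rk(A)$ is at most the
number of values taken by $\pi$.
\end{fact}

We use the theorem of Hamed and Lee only to see that our upper bound is attained.

\begin{fact}[\cite{HL13,FHLT15}]
\label{fact:HL}
For each $r\ge1$, some integer matrix of size $\binom{r+1}{2}$ and rank $r$ is a Hadamard factorization of the identity.
\end{fact}

\section{Upper bound}
The bound $n\le r^2$ counts the dimension of the space of all $r$-by-$r$ matrices. Over $\C$, this space carries the
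Hermitian form $\tr(W\overline{W})$, where the bar denotes entrywise conjugation, \emph{without} transposition. The form
is negative definite on the skew-symmetric matrices, and we will see that a fooling set produces a subspace on which it
is positive definite. This use of signature is in the spirit of the inertia proof of the Graham--Pollak theorem
\cite{GP71}.

\begin{theorem}
\label{thm:upper}
Over any field of characteristic zero and for every $r\ge1$, the largest size of a fooling set in a matrix of rank $r$
is exactly $\binom{r+1}{2}$.
\end{theorem}

\begin{proof}
This size is attained by Fact~\ref{fact:HL}. For the upper bound it suffices to consider a Hadamard factorization of
the identity $A$ of size $n$ and rank at most $r$. The field generated by the entries of $A$ is finitely generated
over $\mathbb{Q}$, so it embeds in $\C$. An embedding preserves rank, and we may therefore assume that $A$ is complex.

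Choose $u_1,\ldots,u_n,v_1,\ldots,v_n\in\C^r$ with $A(i,j)=v_i^Tu_j$. For $c\in\C^n$ define the $r$-by-$r$ matrix
\[
W_c=\sum_{i=1}^n c_i\,u_i\overline{v_i}^{\,T}.
\]
For $i\ne j$ one of $A(i,j)$ and $A(j,i)$ is zero, and $A(i,i)=\pm1$. Hence
\begin{align*}
\tr(W_c\overline{W_c})
&=\sum_{i,j}c_i\overline{c_j}\,\tr\bigl(u_i\overline{v_i}^{\,T}\,\overline{u_j}\,v_j^T\bigr)\\
&=\sum_{i,j}c_i\overline{c_j}\,\overline{A(i,j)}\,A(j,i)=\sum_i|c_i|^2 .
\end{align*}
On the other hand, if $W_c^T=-W_c$ then
\[
\tr(W_c\overline{W_c})=\sum_{k,\ell}W_c(k,\ell)\overline{W_c(\ell,k)}=-\sum_{k,\ell}|W_c(k,\ell)|^2\le 0,
\]
and so $c=0$. Thus $c\mapsto W_c+W_c^T$ is an injective $\C$-linear map from $\C^n$ to the space of complex symmetric
$r$-by-$r$ matrices, which has dimension $\binom{r+1}{2}$.
\end{proof}

\section{Boolean construction}
\begin{theorem}
\label{thm:boolean}
For every $n\ge1$ there is a boolean Hadamard factorization of the identity of size $n$ whose rank over every field is
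at most $2^{16}\sqrt{n}$.
\end{theorem}

The rank of an integer matrix over any field is at most its rank over the reals, so we only consider the latter.

We begin with one step of the recursion. Fix positive integers $K,L,M$, put $N=KL$, and let $B$ be any boolean Hadamard
factorization of the identity of size $N$, with rows and columns indexed by $\Z_N$. From $B$ we build a matrix $A$ of
size $N^2M^4$. It will be an $M^4$-by-$M^4$ array of blocks, each equal to one of three boolean matrices $F,G,H$ of size
$N^2$. Two further matrices $X,Y$ of size $M^4$ will specify which block goes where.

Both the blocks and their arrangement make use of carries in modular addition. For $\alpha,\beta\in\Z_N$ and
$p,q\in\Z_M$ let
\begin{align*}
u(\alpha,\beta)&=\frac{\res{\alpha}+\res{\beta}+\res{-\alpha-\beta}}{N}-1,\\
\tau(p,q)&=1-\frac{\res{p}+\res{q}-\res{p+q}}{M}=\bigl[\res p+\res q<M\bigr].
\end{align*}
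For $N=M=4$ these functions look as follows.
\[
\begin{array}{c|rrrr}
u&0&1&2&3\\ \hline
0&-1&0&0&0\\
1&0&0&0&0\\
2&0&0&0&1\\
3&0&0&1&1
\end{array}
\qquad\qquad
\begin{array}{c|rrrr}
\tau&0&1&2&3\\ \hline
0&1&1&1&1\\
1&1&1&1&0\\
2&1&1&0&0\\
3&1&0&0&0
\end{array}
\]
In each table the ones fill a triangle, yet each function is a sum of three functions of a single variable. This is
what will keep the ranks small.

\begin{definition}[The blocks]
For $a\in\Z_N$ write $\res a=a_1L+a_2$ with $0\le a_1<K$ and $0\le a_2<L$. For $x=(a,b)$ and $x'=(a',b')$ in $\Z_N^2$ let
\begin{align*}
U(x,x')&=u(a-a',b-b'),\\
P(x,x')&=[a_1=a_1'],\\
Q(x,x')&=[a_2=a_2']\,B(b,b').
\end{align*}
Define
\[
F=P\circ Q,\qquad G=F+U,\qquad H=(J-P)\circ(J-Q).
\]
\end{definition}

The products in $F$ and $H$ cancel in the difference $H-F=J-P-Q$. The same cancellation gives the not-all-equal
function on three bits degree two, a fact used by Nisan and Wigderson \cite{NW95} to build matrices of low rank.

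\begin{claim}
\label{claim:blocks}
The matrices $F,G,H$ are boolean, and
\[
F\circ F^T=I,\qquad F\circ G^T=G\circ G^T=F\circ H^T=0.
\]
Moreover, $\rk(F)\le N\rk(B)$, $\rk(G-F)\le 3N$, and $\rk(H-F)\le K+L\,\rk(B)$.
\end{claim}

\begin{proof}
As $P$ and $Q$ are boolean, so are $F$ and $H$. We have $F(x,x')=[a=a']B(b,b')$, that is, $F=I_N\otimes B$. This gives
$F\circ F^T=I$ and the bound on $\rk(F)$. If $a=a'$ then $P(x',x)=1$ and so $H(x',x)=0$. Hence $F\circ H^T=0$.

Next consider $U$. The sum $\res{\alpha}+\res{\beta}+\res{-\alpha-\beta}$ is a multiple of $N$ smaller than $3N$, so it
is $0$, $N$ or $2N$. It is $0$ exactly when $\alpha=\beta=0$. If it is $2N$, then all three terms are nonzero, and the
corresponding sum for $(-\alpha,-\beta)$ is $3N-2N=N$. Therefore $V=U+I$ is boolean, satisfies $V\circ V^T=0$, and
vanishes wherever $a=a'$.

Now $G=(F-I)+V$. The first summand is boolean and supported on positions with $a=a'$, while the second is boolean and
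supported on positions with $a\ne a'$. Both sets of positions are closed under transposition. Thus $G$ is boolean, and
\begin{align*}
F\circ G^T&=F\circ(F-I)^T=0,\\
G\circ G^T&=(F-I)\circ(F-I)^T+V\circ V^T=0.
\end{align*}

The matrix $G-F=U$ is a sum of three matrices whose entries depend only on $(a,a')$, on $(b,b')$, and on
$(a+b,a'+b')$, respectively; the constant $-1$ can be included in the first. Each has rank at most $N$ by
Fact~\ref{fact:repeat}. Finally, $H-F=(J-P)-Q$, where $\rk(J-P)\le K$ and $\rk(Q)\le L\,\rk(B)$ by
Facts~\ref{fact:sum} and~\ref{fact:repeat}.
\end{proof}

Claim~\ref{claim:blocks} tells us how to arrange the blocks. We should put $F$ on the diagonal, and each pair of opposite
off-diagonal positions should receive $F$ and $G$, or $G$ and $G$, or $F$ and $H$.

\begin{definition}[The arrangement]
For $y=(y_1,y_2,y_3,y_4)$ and $y'=(y_1',y_2',y_3',y_4')$ in $\Z_M^4$, with subscripts read modulo $4$, let
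\begin{align*}
X(y,y')&=\tau(y_1-y_1',\,y_3-y_3')\;\tau(y_2-y_2',\,y_4-y_4'),\\
Y_i(y,y')&=\bigl[\res{y_i}>\res{y_i'}\bigr]\,[y_{i+2}=y_{i+2}']\,[y_{i+3}=y_{i+3}'],
\end{align*}
and let $Y=Y_1+Y_2+Y_3+Y_4$.
\end{definition}

Each $Y_i$ compares one coordinate and tests the cyclically preceding ones for equality. Terms of this kind also appear
in the construction of Shigeta and Amano \cite{SA15}. Here their role is to select one entry from each pair of opposite
ones in $X$.

\begin{claim}
\label{claim:pattern}
The matrices $X$ and $Y$ are boolean, $Y\le X$ entrywise, and
\begin{equation}
\label{eq:pattern}
X\circ X^T=I+Y+Y^T .
\end{equation}
Moreover, $\rk(J-X)\le 10M^2$ and $\rk(Y)\le 4M^3$.
\end{claim}

\begin{proof}
The matrix $X$ is boolean because $\tau$ is. If $p=0$ or $q=0$ then $\tau(p,q)=\tau(-p,-q)=1$. If both are nonzero, then
$\res p+\res q$ and $\res{-p}+\res{-q}$ add up to $2M$, so they are not both smaller than $M$. Hence
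\[
\tau(p,q)\,\tau(-p,-q)=[p=0\text{ or }q=0].
\]
Fix $y,y'$ and let $S=\{i: y_i\ne y_i'\}$. It follows that $X(y,y')X(y',y)=1$ exactly when $S$ contains neither
$\{1,3\}$ nor $\{2,4\}$. This means that $S$ is empty or is one of the eight distinct sets $\{i\}$ and $\{i,i+1\}$, for
$i=1,\ldots,4$. On the other hand,
\[
Y_i(y,y')+Y_i(y',y)=\bigl[S=\{i\}\text{ or }S=\{i,i+1\}\bigr].
\]
Summing over $i$ gives \eqref{eq:pattern}. The entries of $Y$ are nonnegative integers, so \eqref{eq:pattern} also shows
that $Y$ is boolean and that $Y\le X$.

By the first formula for $\tau$, each of the two factors of $X$ is a sum of three matrices of rank at most $M$, just as
for $U$. Thus $\rk(J-X)\le 1+(3M)^2\le 10M^2$. Each $Y_i$ ignores coordinate $i+1$, and so has rank at most $M^3$.
\end{proof}

We can now assemble the new matrix.

\begin{definition}[The matrix $A$]
Let $A$ be the matrix of size $N^2M^4$ given by
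\[
A=J\otimes F+(J-X)\otimes(G-F)+Y\otimes(H-F).
\]
\end{definition}

\begin{claim}
\label{claim:fooling}
The matrix $A$ is boolean and satisfies $A\circ A^T=I$.
\end{claim}

\begin{proof}
Since $Y\le X$, the block of $A$ in position $(y,y')$ is
\[
A_{y,y'}=\begin{cases}
F&\text{if }X(y,y')=1\text{ and }Y(y,y')=0,\\
G&\text{if }X(y,y')=0,\\
H&\text{if }Y(y,y')=1.
\end{cases}
\]
In particular $A$ is boolean. The block of $A\circ A^T$ in position $(y,y')$ is $A_{y,y'}\circ(A_{y',y})^T$. We evaluate
it using \eqref{eq:pattern} and Claim~\ref{claim:blocks}.

\paragraph{Case 1: $y=y'$.}
Here $X(y,y)=1$ and $Y(y,y)=0$, so the block is $F\circ F^T=I$.

\paragraph{Case 2: $y\ne y'$ and $X(y,y')X(y',y)=1$.}
Exactly one of $Y(y,y')$ and $Y(y',y)$ equals $1$. The block is $F\circ H^T$ or its transpose, and so is zero.

\paragraph{Case 3: $X(y,y')X(y',y)=0$.}
Both $Y(y,y')$ and $Y(y',y)$ vanish. One of $A_{y,y'}$ and $A_{y',y}$ is $G$, and the other is $F$ or $G$. The block is
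zero because $F\circ G^T=G\circ G^T=0$.
\end{proof}

Let $\rho(n)$ be the least rank of a boolean Hadamard factorization of the identity of size $n$. The identity matrix
shows that $\rho(n)\le n$, and passing to principal submatrices shows that $\rho$ is nondecreasing.

\begin{claim}
\label{claim:recurrence}
For all positive integers $N,M$ and every positive divisor $L$ of $N$,
\begin{equation}
\label{eq:recurrence}
\frac{\rho(N^2M^4)}{NM^2}\le\frac{\rho(N)}{M^2}+\frac{4ML\,\rho(N)}{N}+\frac{4M}{L}+30 .
\end{equation}
\end{claim}

\begin{proof}
Take $K=N/L$ and choose $B$ of rank $\rho(N)$. By Claim~\ref{claim:fooling} and the rank bounds in
Claims~\ref{claim:blocks} and~\ref{claim:pattern},
\[
\rho(N^2M^4)\le\rk(A)\le N\rho(N)+10M^2\cdot 3N+4M^3\bigl(K+L\rho(N)\bigr).
\]
Now divide by $NM^2$.
\end{proof}

If $\rho(N)$ has order $\sqrt N$, and $M$ and $L$ have order $N^{1/4}$, then all terms on the right of
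\eqref{eq:recurrence} are bounded. The key point is that the two terms containing $\rho(N)$ can be made small together,
by first increasing $M$ and then decreasing $L$ by constant factors. The price is paid in the term $4M/L$, which does not
involve $\rho(N)$.

\begin{proof}[Proof of Theorem~\ref{thm:boolean}]
Let $C=2^{14}$. We show by induction that $\rho(16^j)\le C\,4^j$ for all $j\ge0$. This holds for $j=0$. For $j\ge1$ write
$j=3t+d$ with $t\ge0$ and $d\in\{1,2,3\}$, and set
\[
N=16^t,\qquad M=2^{t+d}.
\]
Then $NM^2=4^j$, so the left side of \eqref{eq:recurrence} is $\rho(16^j)/4^j$. As $t<j$, the induction hypothesis gives
$\rho(N)\le C\,4^t$, and hence $\rho(N)/M^2\le C/4^d\le C/4$. It remains to choose $L$.

\paragraph{Case 1: $t\ge d+4$.}
Take $L=2^{t-d-4}$, which divides $N$. Then
\[
\frac{4ML\,\rho(N)}{N}\le\frac{4\cdot2^{2t-4}\cdot C\,4^t}{16^t}=\frac C4,
\qquad
\frac{4M}{L}=2^{2d+6}\le 2^{12}.
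\]

\paragraph{Case 2: $t\le d+3$.}
Take $L=1$. Since $M\le 2^{2d+3}\le2^9$ and $\rho(N)\le N$,
\[
\frac{4ML\,\rho(N)}{N}+\frac{4M}{L}\le 8M\le 2^{12}.
\]

In both cases \eqref{eq:recurrence} gives $\rho(16^j)/4^j\le C/2+2^{12}+30\le C$, which completes the induction. For
arbitrary $n$, choose $j$ with $n\le16^j<16n$. Then $\rho(n)\le\rho(16^j)\le C\,4^j\le 2^{16}\sqrt n$.
\end{proof}

\section{Circulant construction}
Circulant examples with a quadratic gap can be written down directly, and the constants are much smaller than in
Theorem~\ref{thm:boolean}.

\begin{theorem}
\label{thm:circulant}
For every $k\ge1$ there are circulant Hadamard factorizations of the identity of rank at most $4k+1$
\begin{enumerate}
\item of size $2k(2k+1)$, with entries in $\{-1,0,1\}$;
\item of size $k(2k+1)$, with nonnegative real entries.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $m=2k+1$ and let $\ell$ be coprime to $m$, so that $\Z_m\times\Z_\ell$ is cyclic. For a function $f$ on this group,
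the matrix with entries $f(x-x')$ is circulant when the group is listed as the multiples of a generator. It is a
Hadamard factorization of the identity if $f(x)f(-x)=[x=0]$ for all $x$.

Represent $a\in\Z_m$ by an integer in $\{-k,\ldots,k\}$, and for $b\in\Z_\ell$ let
\[
f(a,b)=[b=0]-[a<0].
\]
If $b\ne0$ then $f(a,b)f(-a,-b)=[a<0][a>0]=0$. If $b=0$ then this product is $[a\ge0][a\le0]=[a=0]$. By
Facts~\ref{fact:sum} and~\ref{fact:repeat} the matrix of $f$ has rank at most $\ell+m$. Taking $\ell=2k$ proves the first
part.

For the second part, consider the function on $\Z_m$ given by
\[
s(a)=\frac{\sin\bigl(2\pi(a+\frac14)/m\bigr)}{\sin\bigl(\pi/(2m)\bigr)}.
\]
It satisfies $s(0)=1$, is positive for $0\le a\le k$, and is negative for $-k\le a<0$. Since $f(a,b)\ge0$ for $a\ge0$ and
$f(a,b)\le0$ for $a<0$, the function
\[
g(a,b)=s(a)f(a,b)=s(a)[b=0]-s(a)[a<0]
\]
is nonnegative, and $g(x)g(-x)=[x=0]$. The matrix with entries $s(a-a')$ has rank at most $2$ by the addition formula for
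the sine. Hence the first term of $g$ contributes rank at most $2\ell$, and the second at most $m$. Take $\ell=k$.
\end{proof}

Unlike Theorem~\ref{thm:boolean}, this result cannot extend to all sizes. For prime $n$, the supports of a nonzero
function on $\Z_n$ and of its Fourier transform have total size at least $n+1$ \cite{Tao05}. If $f(x)f(-x)=[x=0]$, then
the support of $f$ has size at most $(n+1)/2$. The rank of the circulant matrix is the size of the Fourier support, and so
is at least $(n+1)/2$.

\section{Conclusion}
In characteristic zero the largest fooling set in rank $r$ has size exactly $\binom{r+1}{2}$, and restricting to
boolean, nonnegative or circulant matrices loses only a constant factor.

We have not determined the best constants for these three classes. By Theorems~\ref{thm:upper}
and~\ref{thm:circulant}, the asymptotic coefficient of $r^2$ lies between $1/4$ and $1/2$ for real circulant matrices,
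and between $1/8$ and $1/2$ for nonnegative matrices. For boolean matrices the range is far wider, as we made no attempt
to optimize the constant in Theorem~\ref{thm:boolean}. Finally, the matrices of Shigeta and Amano have the additional
property that their zeros can be partitioned into $O(\sqrt n\log n)$ rectangles. Our rank bound relies on cancellation
and does not give such a partition. Is there a boolean Hadamard factorization of the identity of size $n$ whose zeros
can be partitioned into $O(\sqrt n)$ rectangles?

\end{document}
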